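\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponential mixing with zero entropy]{Exponential mixing with zero entropy \\ for flows with Sobolev velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a time-periodic, divergence-free velocity field on the two-dimensional torus, bounded in $W^{1,p}$ for every finite $p$, that mixes all $H^1$ data exponentially fast and whose time-one map has zero Kolmogorov--Sinai entropy with respect to Lebesgue measure. The flow is in fact exponentially mixing of all orders. Hence the theorem of Dolgopyat, Kanigowski and Rodriguez Hertz, by which exponential mixing forces positive entropy for volume-preserving $C^{1+\alpha}$ diffeomorphisms, does not extend to DiPerna--Lions flows. The example is obtained from the baker's map by infinitely many rare rearrangements of small squares.
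\end{abstract}

\maketitle

\section{Introduction}

A passive scalar stirred on the torus $\T^2=\R^2/\Z^2$ obeys the transport equation
\begin{equation}\label{e:transport}
\partial_t\rho+u\cdot\nabla\rho=0\,,\qquad \rho(0,\cdot)=\bar\rho\,.
\end{equation}
Here the velocity $u$ is divergence free and $1$-periodic in time. When $u$ has Sobolev regularity in space, the theory of DiPerna and Lions~\cite{DL} provides a unique measure-preserving flow $X_t$, and $\rho(t,\cdot)=\bar\rho\circ X_t^{-1}$. The long-time behavior of $\rho$ is thus governed by the iterates $X_n=(X_1)^n$ of a single map.

There are two standard ways to quantify how chaotic such a flow is. One is the rate of mixing, that is, the decay of correlations or of the norm $\|\rho(t,\cdot)\|_{\dot H^{-1}}$. The other is the Kolmogorov--Sinai entropy of $X_1$. It vanishes exactly when, at every finite resolution, the past observations of a typical particle determine all the future ones. This paper concerns the question whether exponential mixing forces positive entropy.

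For regular velocity fields it does. Dolgopyat, Kanigowski and Rodriguez Hertz~\cite{DKR} proved that an exponentially mixing $C^{1+\alpha}$ diffeomorphism preserving a smooth measure is Bernoulli, and in particular has positive entropy. Their argument first shows that some Lyapunov exponent is positive, and then uses Pesin theory. Slower rates allow other behavior: horocycle flows mix polynomially with zero entropy, and there are smooth non-Bernoulli systems with arbitrarily fast polynomial mixing~\cite{DDKN}.

In fluid mixing, however, the natural constraint is a bound on $\nabla u$ in $L^p$. For $p>1$ it permits at most exponential mixing~\cite{CDL,IKX,Seis}, and this rate is attained~\cite{ACM1,YZ}. Time-periodic fields that mix all regular data exponentially were found by Elgindi and Zlato\v s~\cite{EZ} and by Elgindi, Liss and Mattingly~\cite{ELM}. In both cases the time-one map is hyperbolic and has positive entropy.

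The ergodic theory of general Sobolev flows was developed by Bru\`e, Colombo and Johansson~\cite{BCJ}. For $p>1$ they proved that exponential mixing implies a positive Lyapunov exponent, so that the first step of~\cite{DKR} survives. They also proved Ruelle's upper bound for the entropy. Pesin's entropy formula has since been extended to Sobolev flows under additional fractional regularity of the velocity gradient~\cite{Pes}. To our knowledge, it has remained open whether an exponential mixer in the class $W^{1,p}$ must have positive entropy.

The answer is negative, for all finite $p$ at once. We write $|\cdot|$ for Lebesgue measure.

\begin{theorem}\label{t:main}
There is a divergence-free velocity field $u$ on $\T^2$, $1$-periodic in time, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $u\in L^\infty(\R;W^{1,p}(\T^2))$ for every $1\le p<\infty$;
\item for every $k\ge2$ there is a constant $C_k$, with $C_2=400$, such that
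\[
\big|X_{n_1}^{-1}(Q_1)\cap\dots\cap X_{n_k}^{-1}(Q_k)\big|=|Q_1|\cdots|Q_k|
\]
whenever $m\ge1$, the $Q_j$ are dyadic squares of side $2^{-m}$, and the integers $n_j\ge0$ satisfy $n_{j+1}-n_j\ge C_km$;
\item the map $X_1$ has zero entropy with respect to Lebesgue measure.
\end{enumerate}
\end{theorem}

The exact independence in (ii) yields exponential mixing in both of its usual senses.

\begin{theorem}\label{t:decay}
The field constructed for Theorem~\ref{t:main} also satisfies:
\begin{enumerate}[label=(\roman*)]
\item there are $C,\gamma>0$ such that, for every $\bar\rho\in H^1(\T^2)$ with zero average and every $t\ge0$, the solution of~\eqref{e:transport} obeys
\[
\|\rho(t,\cdot)\|_{\dot H^{-1}}\le Ce^{-\gamma t}\|\bar\rho\|_{\dot H^1}\,;
\]
\item for every $k\ge2$ and $0<\alpha\le1$ there are $C,\gamma>0$ such that
\[
\bigg|\int\prod_{j=1}^k\psi_j\circ X_{n_j}-\prod_{j=1}^k\int\psi_j\bigg|
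\le Ce^{-\gamma\min_j(n_{j+1}-n_j)}\prod_{j=1}^k\|\psi_j\|_{C^{0,\alpha}}
\]
for all integers $0\le n_1<\dots<n_k$ and all $\psi_j\in C^{0,\alpha}(\T^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a null set, the torus splits into countably many pieces on which $X_1$ is affine with linear part $\operatorname{diag}(2,1/2)$. The Lyapunov exponents are therefore $\pm\ln2$. Thus Pesin's formula fails in the setting of~\cite{BCJ}, even for flows that are exponentially mixing of all orders.
\end{remark}

\begin{remark}
Products of copies of the flow give examples on every torus of even dimension. Like the baker's map, $X_1$ is discontinuous, and our method does not decide whether a Lipschitz exponential mixer can have zero entropy. Nor do we address the question in~\cite[Section~1.2]{DKR} about smooth maps with non-smooth invariant measures.
\end{remark}

In binary coordinates the baker's map is a shift. It has positive entropy because each iteration brings a new digit from the small scales to the large ones. We intercept these digits on their way up, in three steps.
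\begin{enumerate}[leftmargin=*,label={\bf Step \arabic*.}]
\item We show that a Sobolev flow can exchange a block of incoming digits with a block of outgoing ones, at a cost independent of the length of the blocks.
\item We use such exchanges to replace some new digits by sums of digits that have already been observed, which lowers the entropy. The summands are read at many well separated times. A few short observations must miss one of them, and the missing summand hides the relation completely.
\item We repeat the operation at smaller and smaller scales, until no entropy is left.
\end{enumerate}

Several ingredients have precedents. Rotations of squares appear in~\cite{Depauw,YZ}, and a folded baker's map is built from such rotations in~\cite{EZ}, for a limited range of $p$. To reach every finite $p$ we use accelerated copies of a fixed field on geometrically shrinking supports, a scaling technique of Alberti, Crippa and Mazzucato~\cite{ACM2}. Exchanging the expanding and contracting directions is the mechanism of the Bochi--Ma\~n\'e theorem~\cite{Bochi}. Additive relations that destroy entropy while keeping much independence go back to Ledrappier~\cite{Led}, and mixing $k$-fold independent processes of zero entropy were constructed by Flaminio~\cite{Fla}. The point here is to obtain independence after a time \emph{linear} in $m$, by operations that a Sobolev flow can perform.

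Section~\ref{s:block} carries out Step 1, and Section~\ref{s:proofs} contains Steps 2 and 3. Appendix~\ref{s:app} lists the standard facts on flows and entropy that we use, and proves an estimate at non-integer times.

\section{Rearranging squares by Sobolev flows}\label{s:block}

A field $v$ on the time interval $[0,1]$ is \emph{admissible} if it is divergence free and $[v]_p:=\|v\|_{L^\infty_tW^{1,p}_x}$ is finite for every $p<\infty$. A map is \emph{attainable} in an open set $U$ of the plane or the torus if it agrees almost everywhere with the time-one map of an admissible field supported in a compact subset of $U$. Attainable maps form a group. The notion is invariant under smooth changes of variables with constant Jacobian.

Up to null sets, we identify $x\in\{0,1\}^\Z$ with the point
\[
\Big(\sum_{k\ge1}x_k2^{-k},\ \sum_{k\ge1}x_{1-k}2^{-k}\Big)\in\T^2.
\]
Under Lebesgue measure the digits are independent fair bits. The word $x|_m:=(x_{1-m},\dots,x_m)$ labels the dyadic square of side $2^{-m}$ that contains $x$. The baker's map is the shift $(Sx)_k=x_{k+1}$.

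Let $K,L\ge1$. Let $E$ be a union of dyadic squares of side $2^{-K}$, and let $\mu$ be a function of $x|_K$ with values in $\Z/2^L\Z$. Set
\[
P^+=\sum_{j=1}^L2^{L-j}x_{K+j}\,,\qquad P^-=\sum_{j=1}^L2^{L-j}x_{1-K-j}\,.
\]
The \emph{gate} with data $(K,L,E,\mu)$ is the bijection that is the identity outside $E$, and on $E$ changes only these $2L$ digits, by the rule
\begin{equation}\label{e:gate}
(P^+,P^-)\longmapsto(\mu-P^-,\,P^+)\pmod{2^L}.
\end{equation}

\begin{proposition}\label{p:block}
The map $S$ is attainable in $\T^2$. Moreover, there is $K_0$ such that every gate with $K\ge K_0$ is the time-one map of an admissible field with
\[
[v]_p\le C(p)\,|E|^{1/p}\qquad\text{for all }p<\infty,
\]
where $C(p)$ does not depend on the gate.
\end{proposition}

We first produce a slip along a segment. For an open square or disc $U$, let $\mathcal D(U)$ be the group of smooth area-preserving diffeomorphisms with compact support in $U$. By the theorems of Smale~\cite{Smale} and Moser~\cite{Moser}, each of them is the time-one map of a smooth divergence-free field with compact support in $U$.

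\begin{lemma}\label{l:slip}
Let $\Omega=(-1,1)^2$, and let $g\in\mathcal D(\Omega)$ have the form
\begin{equation}\label{e:lift}
(z_1,z_2)\longmapsto\big(f(z_1),\,z_2/f'(z_1)\big)
\end{equation}
near the axis $\{z_2=0\}$. Then the map $e$ that equals $g$ for $z_2>0$ and the identity for $z_2\le0$ is attainable in $\Omega$.
\end{lemma}

\begin{proof}
Choose $a<1$ such that $g$ is supported in $(-a,a)^2$, and let $\Sigma=[-a,a]\times\{0\}$. Cutting off the Hamiltonian of a linear hyperbolic flow gives $A\in\mathcal D(\Omega)$ with $A(z)=(z_1/2,2z_2)$ near $\Sigma$. For a map $F$ write $F_k(z)=2^{-k}F(2^kz)$.

Both $e$ and $A^{-1}e_1A$ are smooth area-preserving diffeomorphisms of $\Omega\setminus\Sigma$. They coincide near $\Sigma$, because the map~\eqref{e:lift} commutes with vertical dilations. Hence they differ by an element of $\mathcal D(\Omega)$, so $e=Be_1A$ for some $B\in\mathcal D(\Omega)$. Iterating,
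\begin{equation}\label{e:iterate}
e=B_0\cdots B_{k-1}\,e_k\,A_{k-1}\cdots A_0\,.
\end{equation}

Generate $A_0,A_1,\dots$ on consecutive intervals of lengths $t_k=\frac1{2(k+1)(k+2)}$, which fill $[0,1/2)$. Generate $\dots,B_1,B_0$ on the symmetric intervals in $(1/2,1]$. We use rescaled copies of two fixed smooth fields, so the $W^{1,p}$ norm on the $k$-th intervals is at most $C4^{-k/p}/t_k$. The resulting field is admissible.

Its time-one map is given by~\eqref{e:iterate} with $e_k$ replaced by another map that is the identity outside $2^{-k}\Omega$. It therefore agrees with $e$ outside a set of measure $4^{1-k}$, for every $k$.
\end{proof}

\begin{lemma}\label{l:turn}
The rotation of a square by a right angle, extended by the identity outside the square, is attainable in $\R^2$.
\end{lemma}

\begin{proof}
We begin with rotations of the unit disc, again extended by the identity. It suffices to treat small angles. A small rotation of the circle is a composition $f_1f_2$ of two diffeomorphisms, each supported in a proper arc.

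Near the circle use the coordinates $z_1=\vartheta$ and $z_2=(1-r^2)/2$, which have constant Jacobian. Let $a_t(z_1)$ generate the linear isotopy from the identity to $f_i$ on its arc, and let $\chi$ be a cutoff equal to $1$ near $0$. The Hamiltonian $a_t(z_1)z_2\chi(z_2)$ generates a map of the form~\eqref{e:lift} near the circle, with $f=f_i$. By Lemma~\ref{l:slip}, its restriction to the open disc, extended by the identity, is attainable. Inside the disc and near its boundary, the composition of these two maps is the given rotation. It thus differs from the rotation of the disc by an element of $\mathcal D(\{r<1\})$, and the rotation is attainable.

Now take a square of area $\pi$ centered at the origin, with boundary $r=\kappa(\vartheta)$, and set $\Theta(\vartheta)=\int_0^\vartheta\kappa^2$. The function $\Theta$ is $C^{1,1}$ and $\Theta(\vartheta+\pi/2)=\Theta(\vartheta)+\pi/2$. The map
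\[
\Phi(r,\vartheta)=\big(r/\sqrt{\Theta'(\vartheta)},\ \Theta(\vartheta)\big)
\]
preserves area, sends the square onto the unit disc, and commutes with the rotation by a right angle.

Put $\Theta_t=(1-t)\vartheta+t\Theta$ and $a_t=(\partial_t\Theta_t)\circ\Theta_t^{-1}$. Then $\Phi$ is generated by the Hamiltonian $r^2a_t(\vartheta)/2$, whose gradient is Lipschitz uniformly in $t$. Cutting it off far from the origin gives an attainable homeomorphism equal to $\Phi$ on the square. This homeomorphism conjugates the rotation of the disc to the rotation of the square.
\end{proof}

The \emph{quarter-turn} of a rectangle with sides parallel to the axes is the conjugate of the counterclockwise rotation in Lemma~\ref{l:turn} by a diagonal affine map. Performing it twice gives the \emph{half-turn}, which is the reflection through the center.

\begin{lemma}\label{l:many}
There is $\lambda_0>0$ with the following property. Consider non-overlapping rectangles in $\T^2$ with sides in $[\lambda/4,\lambda]$, where $\lambda\le\lambda_0$, and with total area $a$. Their simultaneous quarter-turn is the time-one map of an admissible field with $[v]_p\le C(p)a^{1/p}$.
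\end{lemma}

\begin{proof}
By scaling, the quarter-turn of one rectangle $Q$ is generated by a field with $[v]_p\le C(p)|Q|^{1/p}$. This field is supported inside the concentric rectangle $\Lambda Q$, where $\Lambda$ is an absolute constant. Take $\lambda_0=1/(2\Lambda)$. Each enlarged rectangle meets a bounded number of the others, so the family splits into a bounded number of subfamilies with disjoint enlargements. Treat these subfamilies one after the other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
Fix $K_0$ with $2^{-K_0}\le\lambda_0$. In every dyadic square of side $2^{-K_0}$, apply a quarter-turn to the left and right halves, and then the inverse quarter-turn to the square. The resulting map has linear part $\operatorname{diag}(2,1/2)$ on each half. It differs from $S$ by a permutation, through translations, of the dyadic squares of side $2^{-K_0-1}$. Such a permutation is a product of exchanges of adjacent squares. Each exchange is a half-turn of the union followed by half-turns of the two squares. Hence $S$ is attainable.

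For a gate, apply a quarter-turn to each square of $E$, and then inverse quarter-turns to all its dyadic subsquares of side $2^{-K-L}$. This translates the subsquares according to
\[
(P^+,P^-)\longmapsto(-1-P^-,\,P^+)\pmod{2^L}.
\]
It remains to shift each square of $E$ horizontally and cyclically by the fraction $(\mu+1)/2^L$ of its side. Modulo $1$, this fraction is the sum of two numbers in $[1/4,3/4]$. The cyclic shift by such a number $\alpha$ is obtained by cutting the square vertically in the ratio $(1-\alpha):\alpha$, half-turning both parts, and half-turning the square. Altogether we have used Lemma~\ref{l:many} a bounded number of times, always with $a=|E|$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:decay}}\label{s:proofs}

The map $X_1$ will be the limit of maps $T_N=G_N\cdots G_1S$, where the $G_N$ are gates. We first study the effect of adding one gate.

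\subsection{A symbolic setting}
A bijection $T$ of $\{0,1\}^\Z$ has \emph{depth} $d$ if $(Tx)_k=x_{k+1}$ for $|k|>d$, and the pair $((Tx)_{-d},(Tx)|_d)$ is a bijective function of $(x|_d,x_{d+1})$. We write this function as $(s,\xi)\mapsto(\eta,s')$, and call $s$ the state, $\xi$ the input and $\eta$ the output. Such a map preserves Lebesgue measure, and it also has every depth larger than $d$.

A \emph{run} is a sequence $(s_t,\xi_t,\eta_t)_{t\in\Z}$ with $(s_t,\xi_t)\mapsto(\eta_t,s_{t+1})$ for all $t$. The run on $[t,t']$ consists of the states $s_t,\dots,s_{t'}$ and of the inputs and outputs with index in $[t,t')$. The orbit $x^t=T^tx$ defines a run by
\begin{equation}\label{e:run}
s_t=x^t|_d\,,\qquad \xi_t=x^t_{d+1}\,,\qquad \eta_t=x^{t+1}_{-d}\,.
\end{equation}
Let $\PP$ be its law and $\EE$ the corresponding expectation. This law is stationary, and $\xi_t$ is a fair bit independent of the run up to time $t$. For $j\ge0$ we have
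\begin{equation}\label{e:window}
x^t|_{d+j}=(\eta_{t-j},\dots,\eta_{t-1},\,s_t,\,\xi_t,\dots,\xi_{t+j-1}),
\end{equation}
and this word and the run on $[t-j,t+j]$ determine each other.

We say that $T$ satisfies $M(k,C)$ if the words $x^{n_1}|_m,\dots,x^{n_k}|_m$ are independent whenever $m\ge1$ and $n_{j+1}-n_j\ge Cm$ for all $j$. For instance, $S$ satisfies $M(k,2)$ for every $k$.

We call $D$ a \emph{forgetting time} if $s_0$ and $s_D$ are independent. In that case the Markov property gives
\begin{equation}\label{c:F}\tag{F}
\text{the runs on $(-\infty,t]$ and on $[t+D,\infty)$ are independent.}
\end{equation}
By~\eqref{e:window}, it follows that
\begin{equation}\label{e:gaps}
x^{n_1}|_m,\dots,x^{n_k}|_m\ \text{are independent if all gaps are at least }D+2m.
\end{equation}
Conversely, $M(2,400)$ implies that $400d$ is a forgetting time.

\subsection{Choice of the gate}\label{s:choice}
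Let $T$ have depth $d$ and forgetting time $D$. Let $I$ and $O$ be functions of the state with values in $\{0,1\}$, and write $I_t=I(s_t)$ and $O_t=O(s_t)$. For now they are arbitrary. Later they will mark the inputs and outputs that matter at a given resolution.

Fix integers $q,L\ge1$ and a multiple $b$ of $L$ with $b\ge\max\{D,100\}$. Set
\[
r=qb\,,\qquad R=20r\,,\qquad K=d+R\,.
\]
Let $w=0\cdots01$ be the word whose length $|w|$ satisfies $80r\le2^{|w|}<160r$. Then $|w|\le r/2$, and two occurrences of $w$ cannot overlap. An integer $\tau$ is a \emph{marker} of a run if, in the input sequence,
\begin{enumerate}[label=(\alph*)]
\item $w$ occupies $[\tau-r-|w|,\tau-r)$;
\item $w$ occurs inside $[\tau-39r,\tau-38r)$;
\item $w$ occurs neither inside $[\tau-38r,\tau-9r)$ nor inside $[\tau-6r,\tau-r-|w|)$.
\end{enumerate}

\begin{lemma}\label{l:marker}
In every run, distinct markers are at least $36r$ apart. Moreover, $\PP(\tau\text{ is a marker})\ge c_0/r$, where $c_0=10^{-6}$.
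\end{lemma}

\begin{proof}
Suppose that $\tau$ and $\tau'=\tau+g$ are markers, with $0<g<36r$. Since occurrences do not overlap, $g\ge|w|$. So the occurrence given by (a) for $\tau$ lies inside $[\tau'-38r,\tau'-r-|w|)$. By (c) for $\tau'$ it meets $[\tau'-9r,\tau'-6r)$, whence $4r<g<8r$. Then (b) for $\tau'$ gives an occurrence inside $[\tau-35r,\tau-30r)$, which contradicts (c) for $\tau$.

Conditions (a), (b) and (c) involve disjoint sets of inputs. The probability of (a) is at least $1/(160r)$, and that of (c) is at least $1/2$ by a union bound. The expected number $\lambda$ of occurrences in (b) lies in $[1/320,1/80]$. Two given occurrences are either incompatible or independent, so (b) has probability at least $\lambda-\lambda^2/2\ge1/400$.
\end{proof}

Being a marker does not depend on the inputs in $[\tau-9r,\tau-6r)$. We divide this interval into $q$ consecutive intervals of length $3b$, called the \emph{holes} of $\tau$. Set
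\[
l_i=9r-(3i-2)b\,,\qquad i=1,\dots,q.
\]
For $c\in[\tau,\tau+b)$, the time $c-l_i$ lies in the middle third of the $i$-th hole.

Let $A_c=1$ if there is a marker $\tau$ with $\tau\le c<\tau+b$ and
\begin{equation}\label{e:active}
I_c=O_{c-2R}=I_{c-l_1}=\dots=I_{c-l_q}=1,
\end{equation}
and let $A_c=0$ otherwise. Let $E_c=1$ if $A_c=1$ and $L$ divides $c-\tau$, and let $E_c=0$ otherwise. Finally define, modulo $2^L$,
\[
[\xi]_c=\sum_{j=1}^L2^{L-j}\xi_{c+j-1}\,,\qquad
[\eta]_c=\sum_{j=1}^L2^{L-j}\eta_{c-j}\,,\qquad
\mu_c=\sum_{i=1}^q[\xi]_{c-l_i}\,.
\]

The quantities $A_c$, $E_c$ and $\mu_c$ depend only on the run on $[c-2R,c]$. By~\eqref{e:window}, the set $E=\{E_R=1\}$ and the function $\mu=\mu_R$ depend only on $x|_K$. Let $G$ be the gate with data $(K,L,E,\mu)$, and put
\[
T'=G\circ T.
\]
This map has depth $K+L$. In every run the indices $c$ with $E_c=1$ are at least $L$ apart, so stationarity gives
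\begin{equation}\label{e:rare}
|E|\le1/L\,.
\end{equation}

\subsection{The law of the new orbits}\label{s:law}
Now let $x^t=(T')^tx$ for $t\ge0$, and keep $x^t=T^tx$ for $t<0$. Since $G$ does not change $x|_K$, formula~\eqref{e:run} still defines a run of $T$, which we call the \emph{inner run}. Formula~\eqref{e:window} still holds for $j\le R$.

The gate acts in the step ending at time $t\ge1$ exactly when $E_c=1$, where $c=t+R$. Two such times are at least $L$ apart. Therefore the block $P^-$ read by the gate has not been modified by an earlier action, and it equals $[\eta]_{c-2R}$. Likewise, the block written by the gate is not modified by a later action, and it equals $[\xi]_c$. By~\eqref{e:gate}, whenever $c>R$ and $E_c=1$,
\begin{equation}\label{e:relation}
Z_c:=[\xi]_c+[\eta]_{c-2R}-\mu_c=0\pmod{2^L}.
\end{equation}
We call the indices in these blocks $[c,c+L)$ \emph{overwritten}. For every other $i\ge0$, the input $\xi_i$ is the original digit $x_{d+1+i}$.

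For an overwritten index $i$, the digit $x_{d+1+i}$ is moved to the outgoing side and never affects the inner run. Given the inner run, these discarded digits are independent fair bits. In computing laws we may thus represent the digit discarded at index $i$ by $\zeta_i$, where $(\zeta_i)$ is a sequence of independent fair bits, independent of the run. We include $\zeta$ in the expectation $\EE$.

Write $\mathbf e(z)=\exp(2\pi\mathrm i z/2^L)$ and
\[
\varphi_c=1+E_c\sum_{a=1}^{2^L-1}\mathbf e(aZ_c)\,.
\]
Thus $\varphi_c=1$ if $E_c=0$, and $\varphi_c=2^L\mathbf 1_{\{Z_c=0\}}$ if $E_c=1$. If $F$ is a bounded function of $\zeta$ and of the inner run up to time $n$, its mean is
\begin{equation}\label{e:density}
\EE\Big[F\prod_{R<c<n}\varphi_c\Big].
\end{equation}
To see this, reveal the inputs in order. Both $E_c$ and the value of $[\xi]_c$ prescribed by~\eqref{e:relation} are known at time $c$, and the overwritten blocks are disjoint. The factor $\varphi_c$ replaces the uniform law of a block by the point mass at its prescribed value.

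Expand the product in~\eqref{e:density}, and write each $E_c$ as a sum over the possible markers. Apart from the constant $1$, we obtain \emph{terms} of the form
\begin{equation}\label{e:term}
\Psi=\prod_{c\in\Gamma}\Big(\mathbf 1_{\{\tau_c\text{ is a marker}\}}\,I_c\,O_{c-2R}\,\mathbf e(a_cZ_c)\prod_{i=1}^qI_{c-l_i}\Big).
\end{equation}
Here $\Gamma\subset(R,n)$ is nonempty, $a_c\not\equiv0$, and $c-\tau_c\in\{0,L,\dots,b-L\}$. The data $\Gamma$, $a_c$ and $\tau_c$ are deterministic.

\begin{lemma}\label{l:cancel}
Let $[y,y+3b)$ be a hole of one of the $\tau_c$ in~\eqref{e:term}. If a bounded function $F$ depends only on $\zeta$ and on the run on $(-\infty,y]$ and $[y+3b,\infty)$, then $\EE[F\Psi]=0$.
\end{lemma}

\begin{proof}
Let the hole be the $i$-th hole of $\tau$. By Lemma~\ref{l:marker} we may assume that every $\tau_c\ne\tau$ is at distance at least $36r$ from $\tau$. The factor indexed by such a $c$ depends on the run on $[\tau_c-41r,\tau_c+r]$, which misses $[\tau-9r,\tau-6r]$. Since the marker $\tau$ does not depend on its holes, the only part of $F\Psi$ that involves the run inside the given hole is
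\begin{equation}\label{e:inside}
\prod_{c\in\Gamma:\ \tau_c=\tau}I_{c-l_i}\,\mathbf e\big(-a_c[\xi]_{c-l_i}\big).
\end{equation}

Condition on $\zeta$ and on the run outside the hole. By~\eqref{c:F} and $b\ge D$, the inputs $\xi_y,\dots,\xi_{y+2b-1}$ remain independent and fair. The blocks in~\eqref{e:inside} are disjoint and lie in $[y+b,y+2b)$. Condition also on all the inputs preceding the last block. This fixes every factor of~\eqref{e:inside} except the character of the last block, and that character has mean zero.
\end{proof}

\subsection{Persistence of independence}

\begin{proposition}\label{p:mixing}
If $T$ satisfies $M(k,C)$ with $C\ge200k$, and if $q\ge4k$, then $T'$ satisfies $M(k,C)$.
\end{proposition}

\begin{proof}
We first show that $n=90r$ is a forgetting time for $T'$, regarded as a map of depth $K+L$.

For $t\ge0$, the word $x^t|_{K+L}$ is a function of the inner run and of $\zeta$ on $[t-21r,t+21r]$. Indeed, its central part is given by~\eqref{e:window}. Each of the other $2L$ digits is an input, an output or a discarded digit, and which case occurs is decided by the $E_c$ with $|c-t-R|<L$.

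Let $F_0$ be a function of $x^0|_{K+L}$ and $F_1$ a function of $x^n|_{K+L}$. Apply~\eqref{e:density} to $F_0F_1$. If a term contains an index $c\in[31r,75r]$, the holes of $\tau_c$ lie in $[21r,69r]$, and the term contributes nothing by Lemma~\ref{l:cancel}. So the mean of $F_0F_1$ equals
\[
\EE\Big[\Big(F_0\prod_{R<c<31r}\varphi_c\Big)\Big(F_1\prod_{75r<c<111r}\varphi_c\Big)\Big].
\]
The first bracket depends on times up to $32r$, and the second on times from $34r$ on. By~\eqref{c:F} the expectation factorizes. The joint law of the two words is therefore a product, as claimed.

Now let $0=n_1<\dots<n_k$ have gaps at least $Cm$. If $m>r/(2k)$, then $Cm\ge90r+2m$, and independence follows from~\eqref{e:gaps} applied to $T'$.

Suppose instead that $m\le r/(2k)$. A function $F$ of the words $x^{n_j}|_m$ depends only on the inner run on the intervals $[n_j-m,n_j+m]$. Apply~\eqref{e:density} with $n=n_k+m$, and consider a marker $\tau$ of any term. Since $\tau<n_k+m$, its holes lie before the last interval. Each of the other intervals meets at most
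\[
\frac{2m}{3b}+2\le\frac q{3k}+2
\]
of its holes. As $q/3+2k<q$, some hole meets none of the intervals. By Lemma~\ref{l:cancel} all terms vanish, and the mean of $F$ is $\EE[F]$. Thus the $k$ words have the same joint law under $T'$ as under $T$, and they are independent.
\end{proof}

\subsection{Loss of entropy}
Entropies are measured in bits, and $h(Y)$ is the entropy rate of a stationary process $Y$. Fix a resolution $m\le d$. We say that the pair $(I,O)$ has \emph{type} $(\nu,\delta)$ for $T$ if
\begin{equation}\label{e:type}
\begin{gathered}
\EE[I_0]=\EE[O_0]=\nu\,,\qquad \PP(I_0\ne I_1)+\PP(O_0\ne O_1)\le\delta\,,\\
h(Y)\le\nu+\delta\,,\qquad\text{where}\quad Y_t=(s_t|_m,\,I_t,\,O_t,\,I_t\xi_t,\,O_t\eta_t).
\end{gathered}
\end{equation}
The pair $I=O=1$ has type $(1,\delta)$ for every $\delta>0$, because a run is determined by its initial state and its inputs.

\begin{proposition}\label{p:entropy}
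Given $q$, $L$ and $\delta'>0$, there is $\delta>0$, depending only on these numbers, with the following property. If $(I,O)$ has type $(\nu,\delta)$ for $T$, then for all sufficiently large $b$ there is a pair of type $(\nu',\delta')$ for $T'$, at the same resolution, with
\[
\nu'\le\nu-c_0\,\nu^{q+2}/q\,.
\]
\end{proposition}

\begin{proof}
In this proof we take $x^t=(T')^tx$ for all $t\in\Z$, so that the inner run~\eqref{e:run} is stationary. Relation~\eqref{e:relation} now holds for every $c$ with $E_c=1$. Since $x^t|_K$ is uniformly distributed, the inner run on any interval of length $2R$ has the same law as under $\PP$.

\smallskip
\emph{The new pair.} Set
\[
I'_t=I_{t+R}-A_{t+R}\,,\qquad O'_t=O_{t-R}-A_{t+R}\,.
\]
These are functions of $x^t|_K$, and by~\eqref{e:active} they take values in $\{0,1\}$. Their common mean is $\nu'=\nu-\EE[A_0]$.

Fix $\tau\le c<\tau+b$. In order of time, the conditions defining $A_c$ concern the state at $c-2R$, the inputs in $[\tau-39r,\tau-9r)$, the states at the times $c-l_i$, the inputs in $[\tau-6r,\tau-r)$, and the state at $c$. Each item is independent of the preceding ones. For the inputs this is automatic, and for the states it follows from~\eqref{c:F}. Summing over the $b$ possible values of $\tau$ and using Lemma~\ref{l:marker},
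\[
\EE[A_0]=b\,\PP(0\text{ is a marker})\,\nu^{q+2}\ge c_0\,\nu^{q+2}/q\,.
\]

Let $U_t=(I_t,O_t,A_t)$. By~\eqref{e:type} and the separation of markers, $U_0\ne U_1$ has probability at most
\[
\varepsilon_0=(q+2)\delta+1/r\,.
\]
So the probabilities of $I'_0\ne I'_1$ and $O'_0\ne O'_1$ add up to at most $3\varepsilon_0$.

Call $t$ \emph{calm} if $U$ is constant on each interval of radius $2L$ centered at one of the times $t,\,t-2R,\,t-l_1,\dots,t-l_q$. A given time fails to be calm with probability at most $\varepsilon=4L(q+2)\varepsilon_0$. We may assume $\varepsilon\le1/2$. Let $\omega=\omega(\varepsilon)$ be the bound in Fano's inequality~\eqref{e:fano}.

\smallskip
\emph{Entropy of the old observations.} Let $V_t=(Y_t,A_t,E_t)$, evaluated on the inner run. We claim that
\begin{equation}\label{e:V}
h(V)\le\nu'+2\delta+2\omega\,.
\end{equation}
Write $W_t=(I_t,I_t\xi_t)$, and let a superscript $n$ denote the block with indices $0,\dots,n-1$. Under $\PP$, the conditional entropy of $W_t$ given the run up to time $t$ is $\nu$. Hence $H(W^n)\ge\nu n$. By~\eqref{e:type} there is $n$, independent of $b$, with $H(Y^n)\le(\nu+2\delta)n$. Since $W^n$ is a function of $Y^n$,
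\[
H(Y^n\mid W^n)\le2\delta n\,.
\]
We take $b\ge n$, so that this bound also holds for the inner run.

Let $\mathcal V$ be the $\sigma$-algebra generated by $(V_t)_{t<0}$, and let $\mathcal G$ be generated by $\mathcal V$, $U^n$ and $E^n$. The chain rule gives
\begin{equation}\label{e:chain}
n\,h(V)\le H(U^n,E^n\mid\mathcal V)+H(W^n\mid\mathcal G)+2\delta n\,.
\end{equation}
If $t$ is calm, then $(U_t,E_t)=(U_{t-L},E_{t-L})$. By Fano's inequality, the first term on the right is at most $n\omega$.

For the second term, let $0\le t<n$ and write
\[
I_t\xi_t=(I_t-A_t)\xi_t+A_t\xi_t\,.
\]
Given $\mathcal G$, the first summand has entropy at most $\nu'$. Suppose that $t$ is calm and $A_t=1$. Then $t$ belongs to a block $[c,c+L)$ with $E_c=1$. Moreover $I=1$ on every block $[c-l_i,c-l_i+L)$, and $O=1$ on $[c-2R-L,c-2R)$. These $q+1$ blocks have negative indices, because $n\le b$. Hence $\mu_c$ and $[\eta]_{c-2R}$ can be read from $(V_j)_{j<0}$, and~\eqref{e:relation} gives $\xi_t$.

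We thus have a $\mathcal G$-measurable guess for $A_t\xi_t$ that is correct whenever $t$ is calm. The second term in~\eqref{e:chain} is therefore at most $n(\nu'+\omega)$, which proves~\eqref{e:V}.

\smallskip
\emph{Entropy of the new observations.} The input and output of $T'$ are $\xi'_t=x^t_{K+L+1}$ and $\eta'_t=x^{t+1}_{-K-L}$. We must estimate the entropy rate of
\[
Y'_t=(x^t|_m,\,I'_t,\,O'_t,\,I'_t\xi'_t,\,O'_t\eta'_t).
\]
The first three components are functions of the process $V$. For the last two, suppose that $c=t+R$ is calm. If $A_c=1$, both vanish. If $A_c=0$, the gate does not act within time $2L$ of $t$, and therefore
\[
I'_t\xi'_t=I_{c+L}\,\xi_{c+L}\,,\qquad O'_t\eta'_t=O_{c-2R-L}\,\eta_{c-2R-L}\,.
\]
The right-hand sides are components of $V$. Fano's inequality and~\eqref{e:V} now give
\[
h(Y')\le h(V)+\omega\le\nu'+2\delta+3\omega\,.
\]

Finally, $3\varepsilon_0$ and $2\delta+3\omega$ are both less than $\delta'$ once $\delta$ and $1/r$ are small enough in terms of $q$, $L$ and $\delta'$.
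\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We start from $T_0=S$ and add gates in stages $\sigma=2,3,\dots$, numbering them consecutively. At the beginning of stage $\sigma$ we have a map of some depth $d\ge\sigma$ that satisfies $M(2,400)$, and $M(k,C_k)$ for $k<\sigma$. For $\sigma=2$ we set $C_2=400$. For $\sigma>2$ we set $C_\sigma=400d+2$, and $M(\sigma,C_\sigma)$ holds by~\eqref{e:gaps}. In both cases $C_\sigma\ge200\sigma$.

In stage $\sigma$ we use
\[
m=\sigma\,,\qquad q=4\sigma\,,\qquad J=\big\lceil q\,\sigma^{q+2}/c_0\big\rceil,
\]
and we add $J$ gates. The number $J$ does not depend on $L$. We may therefore take $L=2^{N_\sigma}$, where $N_\sigma$ is the index of the last gate of the stage.

Put $\delta_J=1/\sigma$. Going backwards, let $\delta_{j-1}$ be the number given by Proposition~\ref{p:entropy} for $\delta'=\delta_j$. Starting from the pair $I=O=1$, apply that proposition $J$ times, always with $b\ge K_0$. By Proposition~\ref{p:mixing}, all the maps obtained satisfy $M(k,C_k)$ for $k\le\sigma$. In particular each has a forgetting time, so the construction can continue.

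As long as $\nu>1/\sigma$, a step lowers $\nu$ by at least $1/J$. The final pair therefore has $\nu\le1/\sigma$, and the process $(T_{N_\sigma}^tx)|_\sigma$ has entropy rate at most $2/\sigma$. Choose $n_\sigma$ such that
\begin{equation}\label{e:block}
H\big((T_N^tx)|_\sigma:\ 0\le t<n_\sigma\big)\le3n_\sigma/\sigma
\end{equation}
for $N=N_\sigma$. For all later gates we require that $K$ exceed the depth of $T_{N_\sigma}$ by at least $n_\sigma$. Such gates do not affect the words in~\eqref{e:block}, so this bound holds for every $N\ge N_\sigma$. This completes the stage.

By~\eqref{e:rare}, the gate $G_N$ acts on a set of measure at most $2^{-N}$. Using Proposition~\ref{p:block}, generate $S$ on the time interval $[0,1/2]$, and $G_N$ on $[1-\frac1{N+1},1-\frac1{N+2}]$. On the latter interval the $W^{1,p}$ norm of the field is at most
\[
C(p)\,(N+1)(N+2)\,2^{-N/p},
\]
which is bounded in $N$ for every $p<\infty$. The periodic extension $u$ of this field satisfies (i).

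The flow at time $1-\frac1{N+2}$ is $T_N$, and almost every trajectory is continuous. So $X_1=\lim T_N$ almost everywhere, and $X_1=T_N$ outside a set of measure at most $2^{-N}$. Consequently the joint law of finitely many words $(T_N^tx)|_m$ converges to the corresponding law for $X_1$. The properties $M(k,C_k)$ pass to the limit, which proves (ii).

The bound~\eqref{e:block} passes to the limit as well. Hence $X_1$ has entropy at most $3/\sigma$ with respect to the partition into dyadic squares of side $2^{-\sigma}$. Letting $\sigma\to\infty$ proves (iii). \hfill\qed

\subsection{Proof of Theorem~\ref{t:decay}}
For (ii), let $m$ be the integer part of $\min_j(n_{j+1}-n_j)/C_k$. We may assume $m\ge1$. Replace each $\psi_j$ by its averages on the dyadic squares of side $2^{-m}$. This changes $\psi_j$ uniformly by at most $C2^{-\alpha m}\|\psi_j\|_{C^{0,\alpha}}$, and the new correlation vanishes by Theorem~\ref{t:main}(ii).

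For (i), normalize $\|\bar\rho\|_{\dot H^1}=1$ and write $t=n+s$ with $n$ an integer and $0\le s<1$. Since the $L^2$ norm is conserved, we may assume $n\ge1200$. Let $m$ be the largest integer with $400(2m+1)\le n$. For a Lipschitz function $\psi$,
\[
\int\rho(t,\cdot)\,\psi=\int\bar\rho\;(\psi\circ X_s)\circ X_n\,.
\]
Replace $\psi\circ X_s$ by the step function of Lemma~\ref{l:times}. Replace $\bar\rho$ by its averages on the dyadic squares of side $2^{-2m-1}$, which by Poincar\'e's inequality costs at most $C2^{-2m}$ in $L^2$. The resulting integral vanishes by Theorem~\ref{t:main}(ii). Hence, for some $\gamma>0$,
\[
\Big|\int\rho(t,\cdot)\,\psi\Big|\le Ce^{-2\gamma t}\|\psi\|_{W^{1,\infty}}\,.
\]
Apply this to the Fourier modes of frequency at most $M$, and bound the others by the $L^2$ norm. We obtain
\[
\|\rho(t,\cdot)\|_{\dot H^{-1}}^2\le C\big(M^2e^{-4\gamma t}+M^{-2}\big),
\]
and the choice $M=e^{\gamma t}$ gives (i). \hfill\qed

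\appendix

\section{Flows, entropy, and non-integer times}\label{s:app}

Let $v\in L^1_tW^{1,1}_x$ be divergence free, on the torus or compactly supported in the plane. By~\cite{DL} there is a family of measure-preserving maps $X_t$, unique up to null sets, such that $t\mapsto X_t(z)$ is an absolutely continuous integral curve starting from $z$ for almost every $z$. The maps $X_t$ are invertible up to null sets. By uniqueness, concatenating fields in time composes their flows, and reversing a field inverts its time-one map.

We use the following facts about entropy; see~\cite{CT,Walters}. A stationary process with finitely many values satisfies, for every $n\ge1$,
\[
h(Y)=\lim_{j\to\infty}\frac{H(Y^j)}j=\inf_{j}\frac{H(Y^j)}j=\frac1nH\big(Y^n\mid(Y_t)_{t<0}\big).
\]
For jointly stationary processes, $h(Y)\le h(V)+H(Y_0\mid(V_t)_{t\in\Z})$. The Kolmogorov--Sinai entropy of a measure-preserving map $T$ of $\T^2$ is the limit, as $m\to\infty$, of the entropy rates of the processes $(T^tx)|_m$. Finally, let $W$ take at most $16$ values, and suppose that a $\mathcal G$-measurable guess for $W$ is wrong with probability at most $\varepsilon\le1/2$. Fano's inequality gives
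\begin{equation}\label{e:fano}
H(W\mid\mathcal G)\le\omega(\varepsilon):=-\varepsilon\log_2\varepsilon-(1-\varepsilon)\log_2(1-\varepsilon)+4\varepsilon\,.
\end{equation}

The last lemma concerns the flow constructed in Section~\ref{s:proofs}. It is needed only for Theorem~\ref{t:decay}(i).

\begin{lemma}\label{l:times}
There are $C,\beta>0$ such that, for every $s\in[0,1)$, every $m\ge1$ and every Lipschitz function $\psi$, some function $\psi_m$ that is constant on the dyadic squares of side $2^{-2m-1}$ satisfies
\[
\|\psi\circ X_s-\psi_m\|_{L^2}\le C2^{-\beta m}\|\psi\|_{W^{1,\infty}}\,.
\]
\end{lemma}

\begin{proof}
Call a family of measure-preserving maps with bounded displacement \emph{regular} if there are $C,\beta>0$ with the following property. For each map $f$ of the family and each $\epsilon\in(0,1)$, outside a set of measure at most $C\epsilon^\beta$, points at distance at most $\epsilon$ have images at distance at most $C\epsilon^\beta$. Compositions of a bounded number of maps from regular families form a regular family.

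The flow maps in Lemma~\ref{l:slip} form a regular family. Indeed, there is $M>1$ such that, for every $k$, each of them agrees outside a set of measure $4^{1-k}$ with a map of Lipschitz constant at most $M^k$. It suffices to choose $M^k$ comparable to $\epsilon^{-1/2}$. The flow maps in Lemma~\ref{l:turn} are then regular by composition.

The same holds in Lemma~\ref{l:many}, uniformly in the rectangles. If $\lambda\le\epsilon^{1/2}$, points move by at most $C\epsilon^{1/2}$. Otherwise, in each subfamily with disjoint enlargements, we use the regularity of each rescaled copy at relative distance $C\epsilon/\lambda\le C\epsilon^{1/2}$. Thus all the flow maps in Proposition~\ref{p:block} belong to one regular family. For $s<1$ we have $X_s=f$ or $X_s=f\circ T_N$, with $f$ in this family.

A gate permutes the dyadic squares of side $2^{-j}$ unless $K<j<K+L$. For our gates these exceptional intervals are disjoint, and $L\le K$. So some $j\in[m,2m]$ avoids all of them. It follows that every $T_N$ maps each dyadic square of side $2^{-2m-1}$ into one of side $2^{-m}$.

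Hence, outside a set of measure $C2^{-\beta m}$, the function $\psi\circ X_s$ oscillates by at most $C2^{-\beta m}\|\psi\|_{W^{1,\infty}}$ on each dyadic square of side $2^{-2m-1}$. The lemma follows, with $\beta/2$ in place of $\beta$.
\end{proof}

\end{document}
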